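# Weak Poincaré inequalities from the density of states: what the Markov property adds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ben-Artzi and Einav showed that a bound $C\lambda^\alpha$, $\alpha>-1$, on the density of states of a Markov generator gives a weak Poincaré inequality with exponent $p=\frac{2+\alpha}{1+\alpha}$. Their argument, like Rumin's, uses only self-adjointness. We show that for Lebesgue-type norms the Markov property improves the exponent, the rate function and the constant.

1. For non-degenerate generators, a density bound on one window of positive energies gives $p=3$, with no assumption near $0$. This determines the optimal exponent for every real $\alpha$.
2. For every Markov generator, the integral of the density bound can be replaced by its largest dyadic piece, so the bound need not be integrable.
3. The bathtub constant is optimal exactly when $\alpha\ge0$. The optimal constant stays bounded down to $\alpha=-1$, where the known constants blow up.

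## 1. Setting and known results

Let $(M,\mu)$ be a $\sigma$-finite standard Borel space. Let $P_t=e^{-tH}$ be a symmetric Markov semigroup on real $L^2(\mu)$. Thus $P_t$ is given by a probability kernel $p_t(x,dy)$, and the measure $Q_t(dx,dy)=\mu(dx)p_t(x,dy)$ is symmetric. Let $E$ be the spectral measure of $H$, and put
$$\sigma_u(I)=\|E(I)u\|_2^2,\quad \Pi=E(\{0\}),\quad \operatorname{Var}(u)=\|u-\Pi u\|_2^2,\quad \mathcal E(u)=\int\lambda\,d\sigma_u .$$
We use two elementary facts:
$$\iint (f(x)-f(y))^2\,dQ_t=2\langle f,f-P_tf\rangle\le 2t\,\mathcal E(f),\tag{1}$$
$$\operatorname{Var}(u)\le\sigma_u((0,\lambda])+\mathcal E(u)/\lambda .\tag{2}$$

Let $\Phi:L^2\to[0,\infty]$ and $0<r\le\infty$. The density of states hypothesis of [BE] implies
$$\sigma_u(I)\le\Phi(u)\int_I\psi(\lambda)\,d\lambda\quad\text{for all intervals }I\subset(0,r)\text{ and all }u\text{ with }\Phi(u)<\infty.\tag{D}$$
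In [BE], $\Phi(u)=\|u\|_{\mathcal X}\|u\|_{\mathcal Y}$, and the applications use $\Phi(u)=\|u\|_1^2$. Continuity of the density is also assumed there. It is not needed, and our optimality statements refer to (D).

We write the weak Poincaré inequality as
$$\operatorname{Var}(u)\le C\big(\mathcal E(u)^{1/p}\Phi(u)^{1-1/p}+\mathcal E(u)\big).\tag{$W_p$}$$
A smaller $p$ gives a stronger inequality. The last term accounts for energies above $r$. It can be dropped when $\|u\|_2^2\le C\Phi(u)$, as one sees by treating $\mathcal E\le\Phi$ and $\mathcal E>\Phi$ separately.

The best previous results known to me are the following.

**Rate function and exponent.** Put $\Psi(\lambda)=\int_0^\lambda\psi$. Ben-Artzi and Einav [BE] deduce from (D) that
$$\operatorname{Var}(u)\le\Psi(\lambda)\Phi(u)+\mathcal E(u)/\lambda,\qquad 0<\lambda<r.\tag{3}$$
For $\psi=C_1\lambda^\alpha$ with $\alpha>-1$, this gives their main theorem: $(W_p)$ holds with $p=\frac{2+\alpha}{1+\alpha}$.

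Earlier, Rumin [R1] proved that
$$\|u\|_2^2\,F^{-1}\Big(\frac{\|u\|_2^2}{4\|u\|_1^2}\Big)\le8\mathcal E(u)\quad\text{for }u\perp\ker H,\qquad F(\lambda)=\|E((0,\lambda])\|_{1\to\infty}.$$
Under (D) with $\Phi=\|\cdot\|_1^2$ one has $F\le\Psi$, which gives the same rate function and exponent. Coulhon [C] gives the corresponding deduction from heat kernel bounds.

**Constant.** Take $r=\infty$, $\Phi=\|\cdot\|_1^2$ and $\psi=C_1\lambda^\alpha$. Let $\mathcal C(\alpha)$ be the least constant such that
$$\operatorname{Var}(u)\le\mathcal C(\alpha)\,\big(C_1\|u\|_1^2\big)^{\frac1{2+\alpha}}\,\mathcal E(u)^{\frac{1+\alpha}{2+\alpha}}\tag{4}$$
for all Markov generators satisfying (D). In [BE] it is shown that $\mathcal C(\alpha)\le\frac{2+\alpha}{1+\alpha}$, and sharpness is left open. The bathtub argument of Li and Yau [LY], developed abstractly in [R2], gives the better bound
$$\mathcal C(\alpha)\le\mathcal C_0(\alpha):=\frac{(2+\alpha)^{\frac{1+\alpha}{2+\alpha}}}{1+\alpha}.\tag{5}$$
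Indeed, (5) follows by evaluating the right side of
$$\mathcal E(u)=\int_0^\infty\sigma_u((\lambda,\infty))\,d\lambda\ge\int_0^\infty\big(\operatorname{Var}(u)-\Psi(\lambda)\|u\|_1^2\big)_+d\lambda .$$

None of these arguments uses the Markov property.

## 2. New results

### 2.1 The exponent

Call $\Phi$ *admissible* if $\Phi(cu)=c^2\Phi(u)$ and
$$\sum_j u_j^2\le v^2\ \text{ a.e.}\quad\Longrightarrow\quad\sum_j\Phi(u_j)\le\Phi(v).$$
For any weight $w>0$ and $1\le q\le2$, the functional $\|wu\|_q^2$ is admissible, by the reverse Minkowski inequality in $L^{q/2}$. Sums and geometric means of these functionals are also admissible. We assume nothing about the behaviour of $\Phi$ along the semigroup.

The local density of states of an interval $J$ is
$$\rho_J=\sum_j\phi_j^2,$$
where $(\phi_j)$ is an orthonormal basis of $\operatorname{Ran}E(J)$. It does not depend on the basis, and $\|\rho_J\|_\infty=\|E(J)\|_{1\to2}^2$; see [R1, §1].

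**Theorem 1.** *Let $\Phi$ be admissible, $0<\eta<a<b$, $J=[a,b]$, $s=b+\eta$ and $0<\gamma\le1$. Suppose that $\rho_J\le K$ and*
$$\sigma_u(I)\le L|I|^\gamma\Phi(u)\quad\text{for all intervals }I\subset[a-\eta,b+\eta]\text{ and all }u.\tag{6}$$
*Then for all $v\in L^2$ and $\ell>0$,*
$$\big\|E([0,\ell])(\rho_J^{1/2}v)\big\|_2^2\le16K\Big(\pi L\,(s\ell)^{\gamma/2}\,\Phi(v)+\frac{s\ell}{\eta^2}\|v\|_2^2\Big).\tag{7}$$
*If also $\rho_J\ge\kappa>0$, then $(W_p)$ holds with $p=1+2/\gamma$, and*
$$\|P_tu\|_2^2\le C\big(t^{-\gamma/2}\Phi(u)+t^{-1}\|u\|_2^2\big).$$

Nothing is assumed about the spectrum near $0$. For $\Phi=\|\cdot\|_1^2$, the upper bound on $\rho_J$ already follows from (6).

Call $H$ *non-degenerate below $r$* if $0<\kappa\le\rho_J\le K<\infty$ for some compact interval $J\subset(0,r)$.

**Corollary 2.** *Let $\Phi$ be admissible and let $H$ be non-degenerate below $r$. If (D) holds with $\psi$ locally bounded on $(0,r)$, then $(W_3)$ holds. For $\psi=C_1\lambda^\alpha$ with any $\alpha\in\mathbb R$, $(W_p)$ holds with*
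$$p=p_*(\alpha):=\begin{cases}3,&\alpha\le-\frac12,\\[2pt] \frac{2+\alpha}{1+\alpha},&\alpha\ge-\frac12.\end{cases}$$
*For every $\alpha$ this exponent is optimal, already for $\Phi=\|\cdot\|_1^2$.*

This strictly improves the exponent of [BE] for $-1<\alpha<-\frac12$, and it improves the decay rate from $t^{-(1+\alpha)}$ to $t^{-1/2}$. For $\alpha\le-1$, (3) gives nothing. Neither the Markov property nor non-degeneracy can be omitted (§3.2 and §4.3).

Under (D) with locally bounded $\psi$, non-degeneracy is automatic in the following cases.

* **Homogeneous generators.** Suppose $\Phi=\|\cdot\|_1^2$, $E((0,r))\ne0$, and $H$ commutes with an ergodic group of measure-preserving maps. Then each $\rho_J$ is a finite constant, and one of these constants is positive.
* **Chains with bounded rates.** Suppose $\mu$ is counting measure, all communicating classes are infinite, and the total jump rates are at most $R<r$. Suppose also that $\Phi=\|\cdot\|_1^2$ and $\Psi<\infty$. Then $\rho_{[a,b]}(x)=\sigma_{\delta_x}([a,b])\ge1-\Psi(a)-R/b$, which is positive for $b>R$ and small $a$. The classical $t^{-1/2}$ bound for graphs requires a lower bound on the edge weights; here none is assumed.
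* **Bounded geometry.** Suppose the diagonal $h_t$ of the heat kernel satisfies $ct^{-n/2}\le h_t\le Ct^{-n/2}$ for $t\le1$. The spectral theorem gives $\rho_{[0,b]}\le e^bh_1$ and $h_t\le\rho_{[0,1]}+\rho_{[1,b]}+e^{-tb/2}h_{t/2}$. Choosing $t$ small and then $b$ large gives $\rho_{[1,b]}\ge1$. So $H$ is non-degenerate below every sufficiently large $r$, whatever $\Phi$ is.

Theorem 1 also shows that a restriction estimate of Stein–Tomas type on a single energy window forces a Nash inequality.

**Corollary 3.** *Suppose that $0<\kappa\le\rho_J\le K$ and that (6) holds with $\gamma=1$ and $\Phi=\|\cdot\|_q^2$, where $1\le q<2$. Then, with $d=q/(2-q)$,*
$$\|u\|_2^2\le C\Big(\mathcal E(u)^{\frac d{d+2}}\|u\|_1^{\frac4{d+2}}+\mathcal E(u)\Big).$$

### 2.2 The rate function

The next two theorems need no non-degeneracy.

**Theorem 4.** *Let $1\le q<\infty$ and $\lambda>0$, and put $I_k=(2^{-k-1}\lambda,2^{-k}\lambda]$ for $k\ge0$. Suppose $\sigma_u(I_k)\le b_k\|u\|_q^2$ for all $u\in L^2\cap L^q$. Define*
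$$B=\sup_kb_k\quad(q\le2),\qquad B=\|(b_k)\|_{\ell^{q/(q-2)}}\quad(q>2).$$
*Then*
$$\operatorname{Var}(u)\le A_qB\|u\|_q^2+\frac2\lambda\mathcal E(u),\qquad \operatorname{Var}(P_tu)\le A_qB\|u\|_q^2+e^{-\lambda t}\operatorname{Var}(u).\tag{8}$$
*One can take $A_1=2304$, $A_q=8/(q-1)$ for $1<q\le2$, and $A_q=32$ for $q>2$.*

*For $q=1$ the first inequality is optimal up to the value of $A_1$. Precisely, let $\psi$ be positive and nonincreasing on $(0,r)$, and take $b_k=\int_{I_k}\psi$. There is a Markov generator satisfying (D) for which, at every $\lambda<r$, the coefficient of $\|u\|_1^2$ must be at least $B/2$.*

Under (D) with $\Phi=\|\cdot\|_q^2$, the coefficient in (3) is $\Psi(\lambda)=\sum_kb_k$. Theorem 4 replaces this $\ell^1$ norm by a smaller sequence norm for every finite $q$.

For example, let $q=1$ and $\psi(\lambda)=\lambda^{-1}(\log\frac1\lambda)^{-\beta}$. Inequality (3) gives the decay rate $(\log t)^{1-\beta}$, and only when $\beta>1$. Taking $\lambda=t^{-1/2}$ in (8) gives $(\log t)^{-\beta}$ for every $\beta>0$.

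### 2.3 The constant

**Theorem 5.** *The optimal constant in (4) satisfies:*

1. *$\mathcal C(\alpha)=\mathcal C_0(\alpha)$ for $\alpha\ge0$, and it is attained by a random walk on $\mathbb Z$;*
2. *$\mathcal C(\alpha)<\mathcal C_0(\alpha)$ for every $\alpha\in(-1,0)$;*
3. *$1\le\mathcal C(\alpha)\le402$ for $-1\le\alpha\le0$, including the endpoint $\alpha=-1$.*

By contrast, $\mathcal C_0(\alpha)\to\infty$ as $\alpha\downarrow-1$. I do not determine the exact value of $\mathcal C(\alpha)$ for $\alpha<0$, and the numerical constants above are not optimized.

## 3. Proof of Theorem 1 and its corollaries

The idea is that multiplication by a function of small Dirichlet energy nearly commutes with $H$. It therefore shifts energies in $J$ only slightly, and (6) bounds the weight of such small shifts. This is in the spirit of Guarneri's principle that spectral continuity forces transport [G]. We implement it with the double spectral measure of Birman and Solomyak [BS].

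### 3.1 Proof of Theorem 1

Write $\rho=\rho_J$. For $g$ with $g^2\rho\in L^1$, define $T_gw=g\cdot E(J)w$. This operator is Hilbert–Schmidt, and
$$\langle T_f,T_g\rangle_{HS}=\int fg\rho\,d\mu .$$

Left and right multiplication by $E(\cdot)$ are commuting spectral measures on the Hilbert space of Hilbert–Schmidt operators. Let $m_g$ be the joint scalar spectral measure of the vector $T_g$, so that
$$m_g(I'\times I)=\|E(I')T_gE(I)\|_{HS}^2 .$$
It is carried by the points $(\lambda',\lambda)\in[0,\infty)\times J$, and its total mass is $\int g^2\rho$. If $k>0$ is a Borel function with $k$ and $1/k$ bounded, Cauchy–Schwarz gives
$$\Big(\int fg\rho\,d\mu\Big)^2\le\int k\,dm_f\int k^{-1}\,dm_g.\tag{9}$$

Assume $\Phi(v)<\infty$, and choose
$$f=E([0,\ell])(\rho^{1/2}v),\qquad g=v\rho^{-1/2}\mathbf 1_{\{\rho>0\}},$$
$$\delta=\sqrt{s\ell},\qquad D=\min(|\lambda-\lambda'|,\eta),\qquad k=1+D^2/\delta^2 .$$
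Then $\int fg\rho=\|f\|_2^2$ and $\mathcal E(f)\le\ell\|f\|_2^2$.

**The first factor in (9).** This step uses the Markov property. Let $(\phi_j)$ be an orthonormal basis of $\operatorname{Ran}E(J)$. The operator $P_tT_f-T_fP_t$ vanishes on the orthogonal complement of this range, and
$$(P_tT_f-T_fP_t)\phi_j(x)=\int\big(f(y)-f(x)\big)\phi_j(y)\,p_t(x,dy).$$
By Cauchy–Schwarz, the sum over $j$ of the squares is at most
$$P_t\rho(x)\int\big(f(y)-f(x)\big)^2p_t(x,dy).$$
Since $P_t\rho\le K$, inequality (1) yields
$$\int\big(e^{-t\lambda'}-e^{-t\lambda}\big)^2dm_f=\|P_tT_f-T_fP_t\|_{HS}^2\le2tK\mathcal E(f).$$

Take $t=1/s$. For $\lambda\in J$ and $\lambda'\ge0$ we have $|e^{-\lambda'/s}-e^{-\lambda/s}|\ge D/(es)$. For $\lambda'\le s$ this is the mean value theorem. For $\lambda'>s$ it follows by monotonicity, since $s-\lambda\ge\eta$. Hence
$$\int D^2dm_f\le2e^2sK\mathcal E(f)\le15K\delta^2\|f\|_2^2.$$
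The mass of $m_f$ is at most $K\|f\|_2^2$, so
$$\int k\,dm_f\le16K\|f\|_2^2.\tag{10}$$

**The second factor in (9).** Let $0<h\le\eta$. Partition $J$ into finitely many intervals $I$ of length at most $\varepsilon$. Let $I^*$ be the open $h$-neighbourhood of $I$, and let $(\phi^I_j)_j$ be an orthonormal basis of $\operatorname{Ran}E(I)$. Then
$$\sum_{I,j}(g\phi_j^I)^2=g^2\rho\le v^2.$$
By (6) and admissibility,
$$m_g\{|\lambda-\lambda'|<h\}\le\sum_{I,j}\|E(I^*)(g\phi_j^I)\|_2^2\le L(2h+\varepsilon)^\gamma\sum_{I,j}\Phi(g\phi_j^I)\le L(2h+\varepsilon)^\gamma\Phi(v).$$
Letting $\varepsilon\to0$, we obtain for every $h>0$
$$N(h):=m_g\{|\lambda-\lambda'|<\min(h,\eta)\}\le L(2h)^\gamma\Phi(v).$$
Put $\theta(h)=(1+h^2/\delta^2)^{-1}$. Then
$$\int_{|\lambda-\lambda'|<\eta}k^{-1}dm_g=\int_0^\infty N(h)\,(-\theta'(h))\,dh\le2^\gamma L\Phi(v)\int_0^\infty\gamma h^{\gamma-1}\theta(h)\,dh .$$
The last integral equals $\delta^\gamma\frac{\pi\gamma/2}{\sin(\pi\gamma/2)}$, which is at most $\frac\pi2\delta^\gamma$. On the remaining region $k^{-1}\le\delta^2/\eta^2$, and the mass of $m_g$ is at most $\|v\|_2^2$. Therefore
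$$\int k^{-1}dm_g\le\pi L\delta^\gamma\Phi(v)+\frac{\delta^2}{\eta^2}\|v\|_2^2.\tag{11}$$
Substituting (10) and (11) into (9) proves (7).

**Consequences of $\rho\ge\kappa$.** Apply (7) to $v=\rho^{-1/2}u$. Admissibility gives $\Phi(v)\le\Phi(u)/\kappa$, so
$$\sigma_u([0,\ell])\le C\ell^{\gamma/2}\Phi(u)+C\ell\|u\|_2^2\qquad(\ell>0).$$
The decay estimate follows from the identity
$$\|P_tu\|_2^2=\int_0^\infty2te^{-2t\ell}\sigma_u([0,\ell])\,d\ell.$$
Also $\|u\|_2^2\le\sigma_u([0,\ell])+\mathcal E(u)/\ell$. For $\ell\le\ell_0:=1/(2C)$ this gives
$$\|u\|_2^2\le2C\ell^{\gamma/2}\Phi(u)+2\mathcal E(u)/\ell.\tag{12}$$
Choose $\ell=\min\{\ell_0,(\mathcal E(u)/\Phi(u))^{2/(2+\gamma)}\}$, or let $\ell\downarrow0$ if $\mathcal E(u)=0$. This proves $(W_{1+2/\gamma})$. ∎

### 3.2 Proof of Corollary 2

Choose $\eta$ with $[a-\eta,b+\eta]\subset(0,r)$. Then (6) holds with $\gamma=1$, and Theorem 1 gives $(W_3)$. For $\alpha>-\frac12$, use (3).

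For optimality, let $H$ be the Fourier multiplier $|\xi|^{1/\nu}$ on $\mathbb R$. It satisfies (D) with $\Phi=\|\cdot\|_1^2$ and $\psi=\frac\nu\pi\lambda^{\nu-1}$. Each $\rho_{[a,b]}$ with $0<a<b$ is a positive constant.

Under the dilation $u\mapsto u(\cdot/R)$, the quantities $\operatorname{Var}$, $\Phi$ and $\mathcal E$ are multiplied by $R$, $R^2$ and $R^{1-1/\nu}$. Letting $R\to\infty$ shows that $(W_p)$ forces $p\ge1+1/\nu$.

Take $\nu=\max(1+\alpha,\frac12)$ and $r=1$. Then $H$ generates a stable process or Brownian motion, $\psi\le C_1\lambda^\alpha$ on $(0,1)$, and $1+1/\nu=p_*(\alpha)$. ∎

For $\nu<\frac12$ the same multiplier satisfies every hypothesis except the Markov property, and $(W_3)$ fails.

### 3.3 Proof of Corollary 3

Hölder's inequality gives $\|u\|_q\le\|u\|_1^{1/d}\|u\|_2^{1-1/d}$. Insert this in (12) and apply Young's inequality to get
$$\|u\|_2^2\le C'\ell^{d/2}\|u\|_1^2+4\mathcal E(u)/\ell\qquad(\ell\le\ell_0).$$
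Optimize in $\ell$ as before. ∎

## 4. Proof of Theorem 4

### 4.1 A convexity lemma

The following lemma is a one-step form of the martingale method in Littlewood–Paley–Stein theory [S, HN]. For $q\le2$ it rests on the martingale inequality of Ricard and Xu [RX]. We include the proof.

**Lemma 6.** *For $f\in L^q$ and $t>0$,*
$$(q-1)\|f-P_{2t}f\|_q^2\le\|f\|_q^2-\|P_tf\|_q^2\qquad(1<q\le2),$$
$$2^{1-q}\|f-P_{2t}f\|_q^q\le\|f\|_q^q-\|P_tf\|_q^q\qquad(2<q<\infty).$$

*Proof.* In $L^q(Q_t)$ put $g(x,y)=P_tf(y)$ and $h(x,y)=f(x)-P_tf(y)$. Then $\|g\|=\|P_tf\|_q$ and $\|g+h\|=\|f\|_q$.

The conditional expectation of $h$ given $y$ is $0$, and given $x$ it is $f-P_{2t}f$. Hence $\|g+\tau h\|\ge\|g\|$ for all real $\tau$, and $\|h\|\ge\|f-P_{2t}f\|_q$.

For $q\le2$, the Ball–Carlen–Lieb inequality [BCL] states that
$$\|X+Y\|^2+\|X-Y\|^2\ge2\|X\|^2+2(q-1)\|Y\|^2.$$
Thus $\tau\mapsto\|g+\tau h\|^2-(q-1)\tau^2\|h\|^2$ is convex. Its right derivative at $0$ is nonnegative, so its value at $1$ is at least its value at $0$. This is the first claim.

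For $q>2$, Clarkson's inequality gives
$$\|g+h\|^q+\|g\|^q\ge2\|g+h/2\|^q+2\|h/2\|^q\ge2\|g\|^q+2^{1-q}\|h\|^q.\qquad∎$$

### 4.2 The inequalities

**The case $q>1$.** Put $t_k=2^k(\log2)/\lambda$ and $d_k=P_{t_k}u-P_{3t_k}u$. Apply Lemma 6 with $f=P_{t_k}u$ and $t=t_k$. Since $2t_k=t_{k+1}$, the right sides telescope, and
$$\sum_k\|d_k\|_q^2\le\frac{\|u\|_q^2}{q-1}\quad(q\le2),\qquad\sum_k\|d_k\|_q^q\le2^{q-1}\|u\|_q^q\quad(q>2).$$

For $\tau\in I_k$, the number $z=e^{-t_k\tau}$ lies in $[\frac12,2^{-1/2}]$. On this interval $z-z^3\ge8^{-1/2}$, by concavity. Therefore
$$\sigma_u(I_k)\le8\sigma_{d_k}(I_k)\le8b_k\|d_k\|_q^2 .$$
Summing over $k$, with Hölder's inequality when $q>2$, gives
$$\sigma_u((0,\lambda])\le A_qB\|u\|_q^2.\tag{13}$$
Together with (2), this proves the first inequality in (8).

**The case $q=1$.** We have $\|E(I_k)\|_{1\to2}^2\le B$ and $\|E(I_k)\|_{2\to2}\le1$. The same bounds hold after complexification. By the Riesz–Thorin theorem, $\|E(I_k)\|^2_{4/3\to2}\le B^{1/2}$.

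Put $v=u-\Pi u$. Since $P_tu\to\Pi u$ in $L^2$, Fatou's lemma gives $\|v\|_1\le2\|u\|_1$. Apply (2) and (13) to $v$ with exponent $4/3$, and use $\|v\|_{4/3}^2\le\|v\|_1\|v\|_2$. This gives
$$\|v\|_2^2\le24B^{1/2}\|v\|_1\|v\|_2+\mathcal E(u)/\lambda .$$
The first term on the right is at most $\frac12\|v\|_2^2+288B\|v\|_1^2$. Hence
$$\operatorname{Var}(u)\le576\,B\,\|u-\Pi u\|_1^2+2\mathcal E(u)/\lambda,\tag{14}$$
which gives $A_1=2304$.

**Decay.** For any $q$, let $y(t)=\operatorname{Var}(P_tu)$. Since $\|P_tu\|_q\le\|u\|_q$, the first inequality in (8) gives
$$y'=-2\mathcal E(P_tu)\le-\lambda\big(y-A_qB\|u\|_q^2\big).$$
Integrating proves the second inequality.

### 4.3 Optimality

**Lemma 7.** *For $\nu\ge1$, let $H_\nu$ be the Fourier multiplier on $\ell^2(\mathbb Z)$ with symbol $\omega(\xi)=(|\xi|/\pi)^{1/\nu}$, $|\xi|\le\pi$. Then $e^{-tH_\nu}$ is Markov, and*
$$\sigma_u(I)\le\|u\|_1^2\int_{I\cap(0,1)}\nu\tau^{\nu-1}d\tau,$$
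*with equality for $u=\delta_0$.*

*Proof.* We argue as in Pólya's criterion. For $n\ge1$,
$$c_n:=-\frac1\pi\int_0^\pi\omega(\xi)\cos n\xi\,d\xi=\frac1{\pi n}\int_0^\pi\omega'(\xi)\sin n\xi\,d\xi\ge0,$$
because $\omega'$ is nonnegative and nonincreasing. Fejér's theorem at $\xi=0$ gives $2\sum_nc_n=\frac1\pi\int_0^\pi\omega$. Thus
$$H_\nu u(x)=\sum_{n\ne0}c_{|n|}\big(u(x)-u(x+n)\big),$$
so $-H_\nu$ generates a random walk. The spectral bound follows from $|\hat u|\le\|u\|_1$ and $\frac1{2\pi}|\{\omega\le\tau\}|=\tau^\nu$ for $0\le\tau\le1$. ∎

Let $\psi$ be positive and nonincreasing. Take a disjoint union of copies of $\mathbb Z$ indexed by the rationals $s\in(0,r)$. On copy $s$, use the operator $sH_1$ and give each point mass $1/(s\psi(s))$. For $u$ supported on this copy, Lemma 7 gives
$$\sigma_u(I)\le\psi(s)\,|I\cap(0,s)|\,\|u\|_1^2\le\|u\|_1^2\int_I\psi .$$
Summing over the copies proves (D).

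A point mass on copy $s$ with $\|u\|_1=1$ has
$$\operatorname{Var}(u)=s\psi(s),\qquad\mathcal E(u)=\tfrac12s^2\psi(s).$$
So an inequality $\operatorname{Var}(u)\le\beta\|u\|_1^2+2\mathcal E(u)/\lambda$ forces $\beta\ge\frac12s\psi(s)$ for every rational $s\le\lambda/2$. Letting $s\uparrow2^{-k-1}\lambda$ gives $\beta\ge\frac12\int_{I_k}\psi$ for each $k$. Hence $\beta\ge B/2$. ∎

For $\psi=\lambda^\alpha$ with $-1<\alpha<0$, the same point masses with $s\to0$ show that $(W_p)$ forces $p\ge\frac{2+\alpha}{1+\alpha}$. Thus non-degeneracy cannot be omitted from Corollary 2.

## 5. Proof of Theorem 5

Put $\nu=1+\alpha$.

**Part 1.** For $\nu\ge1$, take $H_\nu$, $C_1=\nu$ and $u=\delta_0$. Then $\|u\|_1=\operatorname{Var}(u)=1$ and $\mathcal E(u)=\nu/(\nu+1)$. This gives equality in (4) with the constant $\mathcal C_0(\alpha)$. Together with (5), it proves part 1.

**Removing the kernel.** We claim that under (D), with $r=\infty$ and $\Phi=\|\cdot\|_1^2$,
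$$h\in\ker H\quad\Longrightarrow\quad L^2(\{h\ne0\})\subset\ker H.\tag{15}$$
By (1), $h(x)=h(y)$ for $Q_t$-almost every $(x,y)$. So for $A=\{|h|>\varepsilon\}$, multiplication by $\mathbf 1_A$ commutes with every $P_t$, and hence with $E$. Thus $\mathbf 1_AE(I)$ is an orthogonal projection, with trace
$$\int_A\rho_I\,d\mu\le\mu(A)\int_I\psi.$$
We can cover $(0,\infty)$ by countably many intervals for which this bound is less than $1$. The corresponding projections vanish. Letting $\varepsilon\to0$ proves (15).

By (15), the function $u-\Pi u$ vanishes on $\{h\ne0\}$ for every $h\in\ker H$. Therefore $|u-\Pi u|\perp\ker H$. Taking $h=\Pi u$ also gives $|u-\Pi u|\le|u|$. So replacing $u$ by $|u-\Pi u|$ preserves the variance and increases neither $\|u\|_1$ nor $\mathcal E(u)$. In (4) we may therefore assume that $u\ge0$ and $\Pi u=0$.

**Part 3.** For $\nu\ge0$ we have $\int_{I_k}\psi\le C_1\lambda^\nu\log2$. Since $576\log2<400$, inequality (14) gives
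$$\operatorname{Var}(u)\le400\,C_1\lambda^\nu\|u\|_1^2+2\mathcal E(u)/\lambda .$$
Choosing $\lambda^{\nu+1}=\mathcal E(u)/(C_1\|u\|_1^2)$ gives $\mathcal C(\alpha)\le402$.

For $\alpha\le0$, the operator $H_1$ satisfies (D) with $C_1=1$. Testing (4) on $\delta_0$ gives $\mathcal C(\alpha)\ge2^{\nu/(\nu+1)}\ge1$.

**Part 2.** Suppose that $\nu>0$ and $\mathcal C(\alpha)=\mathcal C_0(\alpha)$. We show that $\nu\ge1$.

Take a sequence of generators and functions $u_n\ge0$, with $\Pi u_n=0$, that approaches equality in (4). Multiplying $u_n$, the measure and the generator by positive constants does not change the ratio of the two sides of (4), once $C_1$ is rescaled accordingly. We may therefore arrange that
$$\|u_n\|_1=\|u_n\|_2=1,\qquad C_1=\nu,\qquad\mathcal E(u_n)\to\frac\nu{\nu+1}.$$
We drop the index $n$. Limits are taken as $n\to\infty$ unless stated otherwise.

*Step 1: the spectral measures converge.* Let $d\sigma=\nu\tau^{\nu-1}\mathbf 1_{(0,1]}d\tau$. Both $\sigma$ and $\sigma_u$ are probability measures. By (D), the measure $\sigma_u-\sigma$ is nonpositive on $(0,1]$, and it is nonnegative on $(1,\infty)$. Hence
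$$\int|\tau-1|\,d|\sigma_u-\sigma|=\mathcal E(u)-\frac\nu{\nu+1}\to0 .$$
The densities are uniformly bounded near $\tau=1$, so $\sigma_u\to\sigma$ in total variation.

*Step 2: $P_tu$ is nearly constant with respect to $u\,d\mu$.* Fix $t\ge0$. Put $m_t=\int e^{-t\tau}d\sigma$ and $\chi=P_tE((0,1])u$. For $w\in L^1\cap L^2$, Cauchy–Schwarz and (D) give
$$|\langle\chi,w\rangle|^2\le\int_{(0,1]}e^{-t\tau}d\sigma_u\int_{(0,1]}e^{-t\tau}d\sigma_w\le m_t^2\|w\|_1^2.$$
So $|\chi|\le m_t$ almost everywhere. By Step 1, $\langle u,\chi\rangle\to m_t$ and $\|P_tu-\chi\|_2\to0$. Therefore
$$\int u\,|m_t-P_tu|\,d\mu\le m_t-\langle u,\chi\rangle+\|P_tu-\chi\|_2\to0.\tag{16}$$
The case $t=0$ says that $\int u|1-u|\,d\mu\to0$.

*Step 3: positivity.* Fix $t>0$ and put $z=m_tu-P_tu$. Since $P_tu\ge0$, we have $z_+\le u$. Thus
$$z_+=uz_++(1-u)z_+\le u|z|+u|1-u|\le u|m_t-P_tu|+2u|1-u|.$$
By (16), $\int z_+\to0$. Since $\int z=m_t-1$, it follows that $\|z\|_1\to1-m_t$.

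Apply (D) to $z$ on $I=(1-\varepsilon,1]$, and pass to the limit using Step 1:
$$\int_I(m_t-e^{-t\tau})^2d\sigma(\tau)\le(1-m_t)^2\sigma(I).$$
Dividing by $\sigma(I)$ and letting $\varepsilon\to0$ gives $m_t-e^{-t}\le1-m_t$. Equivalently,
$$1-e^{-t}\le2(1-m_t).$$
Divide by $t$ and let $t\to0$. We obtain $1\le2\nu/(\nu+1)$, that is, $\nu\ge1$. ∎
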